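# An Exact Limit Law for Weak Chaos in Coupled McMillan Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of iterates of two coupled McMillan maps, started near an unstable origin, have been found numerically to be non-Gaussian and have been fitted by $q$-Gaussians. We determine their distribution rigorously close to the instability transition. Let $h$ be the unstable exponent of the origin. As $h\to0$, for a polynomial range of iteration numbers, the sums grow ballistically, and after rescaling they converge to a law with density
$$\frac1\pi\Big[\frac1{\sqrt{|s|(2-|s|)}}-\frac1{\sqrt{4-s^2}}\Big],\qquad 0<|s|<2 .$$
This law has no fitting parameter and is not a $q$-Gaussian for any $q$. In the hyperbolic–elliptic case it holds for every coupling strength, for every nonzero value $\mu<2$ of the non-integrability parameter, and in every even dimension. It also holds in the doubly hyperbolic case with exponentially weak coupling. The proof includes an exponential lower bound on the splitting of the separatrices for all these $\mu$.

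## 1 Introduction

A chaotic orbit confined to a thin layer can remain for a long time beside one region of regular motion before it moves to another. This stickiness creates long correlations, and sums of iterates need not obey the Central Limit Theorem on accessible time scales. Such behavior is called weak chaos, and it is commonly diagnosed by fitting a $q$-Gaussian to the distribution of the sums.

This was done for the two-dimensional McMillan map in [1] and for chains of such maps in [2]. Bountis, Kaloudis and Christodoulidi [3] studied the four-dimensional symplectic map
$$
\begin{aligned}
x_{j+1}+x_{j-1}&=\frac{2K_1x_j}{1+x_j^2}+\mu x_j-\epsilon x_jy_j^2,\\
y_{j+1}+y_{j-1}&=\frac{2K_2y_j}{1+y_j^2}+\mu y_j-\epsilon x_j^2y_j,
\end{aligned}\tag{1}
$$
with $\mu=0.2$, $\epsilon=0.01$ and initial data in a small cube at the origin. They considered hyperbolic–elliptic (HE) and doubly hyperbolic (HH) origins, as well as parameters near the instability transition. In most cases they found non-Gaussian sums, with a fitted index $q$ that depends on the parameters. Their evidence is numerical.

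The rigorous results we know concern other situations. Bountis, Veerman and Vivaldi [4] obtained the Cauchy law ($q=2$) for the *integrable* standard map. Veerman, Oberly and Fox [5] found a law that is not a $q$-Gaussian for a family of circle maps. For the standard map with a large parameter, Blumenthal, De Simoi and Zhang [6] proved a *Gaussian* limit over polynomial times; see [7] for related finite-time results. Positive metric entropy of that map has recently been established [8], but this does not determine the distribution of sums. We know of no limit theorem for the sums in the chaotic layer of (1), or of its two-dimensional factor.

In this paper we prove one, near the instability transition. The values $\mu=0.2$, $\epsilon=0.01$, $K_2=0.5$ of [3] are allowed, while $K_1$ tends to its critical value. In this regime we confirm that the statistics are non-Gaussian, find them exactly, and show that they are not $q$-Gaussian.

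The mechanism is as follows. The orbit makes successive loops along a figure-eight, and its energy performs a random walk. Inside the figure-eight it repeats the same loop, so the sum drifts. Outside, it alternates between the two loops, and their contributions cancel. The sum therefore measures the difference between the times spent in the two lobes.

Several ingredients come from earlier work.

- The separatrix map goes back to Zaslavsky and Filonenko [9]. Random-walk descriptions of trapping appear, heuristically, in [10, 11].
- Our proof that the phases are random adapts the standard-pair method of Dolgopyat, as used in [6].
- The occupation times of Brownian motion on several rays were found by Barlow, Pitman and Yor [12]. Such laws are known for certain infinite-measure maps [13], and occupation times of area-preserving maps were studied numerically in [14].
- Asymptotic formulas for the splitting in McMillan maps are given in [15, 16]; see also [17]. Those of [16] yield a lower bound when a Stokes constant is nonzero. Our bound is less precise but needs no such condition. It combines Lazutkin's inner equation (see [18]) with an argument of Ushiki's type [19].

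Section 2 states the results and computes the limit law. Section 3 proves that the map obeys it, and Section 4 contains our conclusions.

## 2 Statistics of the rescaled sums

As in [3], we choose $(x_0,x_1,y_0,y_1)$ uniformly in $(0,\delta)^4$ and set
$$S(N)=\sum_{j=0}^Nx_j,\qquad s(N)=\frac{S(N)-\mathbb E S(N)}{\sigma_N},\qquad \sigma_N^2=\operatorname{Var}S(N).$$
A $q$-Gaussian, $q<3$, has density proportional to $[1+\beta(q-1)s^2]_+^{1/(1-q)}$, the Gaussian being the case $q=1$.

Throughout, $\mu<2$ is fixed and nonzero, and
$$K_0=1-\mu/2,\qquad K_1+\mu/2=\cosh h .$$
Thus $h\to0$ means $K_1\downarrow K_0$. The letters $c,C$ denote positive constants independent of $h$, and "exponentially small" means $O(e^{-c/h})$.

Let $\Theta=\Theta(h)$ be the size of the separatrix splitting, defined in Section 3.1. We shall prove that $\log(1/\Theta)\asymp1/h$, so that $b_0=\frac12\limsup_{h\to0}h\log(1/\Theta)$ is finite and positive. We assume
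$$\delta=e^{-b/h}\ \text{ with } b>b_0\text{ fixed},\qquad Nh^2\to\infty,\qquad N\le h^{-2-\gamma}.\tag{2}$$
Here $\gamma=\gamma(\mu)\in(0,1/10)$ is fixed in Section 3.3. The first condition places the cube inside the chaotic layer, and the second says that the orbit makes many loops.

**Theorem 1.** *Fix any $\epsilon\in\mathbb R$. Assume (2) and $|K_2+\mu/2|\le\cosh(h^{3/2})$. As $h\to0$, $s(N)$ converges in distribution, and with all moments, to the law with density*
$$P(s)=\frac1\pi\Big[\frac1{\sqrt{|s|(2-|s|)}}-\frac1{\sqrt{4-s^2}}\Big],\qquad0<|s|<2.\tag{3}$$
*Moreover,*
$$\sigma_N\sim\frac{\pi}{2\sqrt{K_0}}\,\frac{Nh}{\log(1/\Theta)}\asymp Nh^2 .$$
*The same holds for any fixed number of maps, coupled pairwise as in (1), if all maps but the first satisfy the condition on $K_2$.*

The condition on $K_2$ includes all elliptic and parabolic values.

**Theorem 2.** *Let $K_2+\mu/2=\cosh h_2$ with $h_2/h\ge1$ fixed. Assume (2), $N\le h_2^{-2-\gamma}$ and $|\epsilon|\le\delta^2$. Then the rescaled sums of $x_j$ and of $y_j$ converge jointly to two independent variables with density (3).*

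**Corollary.** *In both theorems, the Kolmogorov distance from the law of $s(N)$ to the family of all $q$-Gaussians stays bounded away from zero.*

*Proof.* Every $q$-Gaussian density is nonincreasing in $|s|$. For small $r$, the law (3) gives mass of order $\sqrt r$ to $(2-r,2)$, but only of order $r$ to $(1-r,1)$. Convergence to a continuous distribution function is uniform. ∎

The law (3) comes from the following fact about random walks.

**Lemma 1.** *Let $w_k$ be a random walk started at $0$. Suppose its step law is centered, is supported in $[-C,C]$, and dominates $c$ times Lebesgue measure on $[-c,c]$. Put $\varsigma_k=\prod_{j=1}^k\operatorname{sgn}w_j$. As $n\to\infty$, $n^{-1}\sum_{k<n}\varsigma_k$ converges in law to a variable $Z$, uniformly over such step laws. The variable $2Z$ has density (3), mean $0$ and variance $1$.*

*Proof.* We use the splitting construction of Athreya–Ney and Nummelin. Let $I=[-c/2,c/2]$. If $w_k\in I$, the law of $(w_{k+1},w_{k+2})$ dominates $c^4$ times the uniform law on $I^2$. At each even $k$ with $w_k\in I$, draw this pair uniformly from $I^2$ with probability $c^4$, and otherwise from the residual law. Call the first alternative a renewal. The signs of $w_{k+1}$ at renewals are fair coins, independent of each other and of the rest of the path.

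At a sign change $|w|\le C$, and from there a renewal occurs within a bounded number of steps with probability bounded below. Hence the probability that a given time interval contains $L$ sign changes and no renewal tends to $0$ as $L\to\infty$, uniformly.

By the invariance principle, the rescaled walk converges to a Brownian motion $B$ on $[0,1]$, even if the step law varies with $n$. The coins affect the rescaled path only by $O(n^{-1/2})$. We may therefore realize the convergence almost surely, with $B$ independent of the coins.

Take finitely many excursion intervals of $B$ covering most of $[0,1]$, and trim their ends slightly. For large $n$, $\varsigma_k$ alternates on each trimmed negative excursion and is constant on each trimmed positive one. Choose a deterministic grid so fine that, with high probability, the cell containing the left end of each chosen excursion misses all trimmed intervals. In such a cell $B$ changes sign infinitely often, so the cell contains a renewal with probability tending to one. The values of $\varsigma$ on the positive excursions are thus asymptotically independent fair signs. Consequently the limit is
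$$Z=\sum\pm(\text{length of a positive excursion interval of }B\text{ in }[0,1]),$$
with independent fair signs.

Equivalently, $Z=A_1-A_2$, where $A_1,A_2,A_3$ are the occupation times of Brownian motion on three rays with probabilities $(p_1,p_2,p_3)=(\frac14,\frac14,\frac12)$. By [12], $(A_i)$ has the law of $(p_i^2T_i/\sum_l p_l^2T_l)$, where the $T_i$ are independent and $\mathbb Ee^{-vT_i}=e^{-\sqrt v}$. For $\lambda_i>0$ this gives
$$
\mathbb E\frac1{\sum\lambda_iA_i}
=\int_0^\infty\frac{\sum p_i\lambda_i^{-1/2}}{2\sqrt v}\,e^{-\sqrt v\sum p_i\lambda_i^{1/2}}dv
=\frac{\sum p_i\lambda_i^{-1/2}}{\sum p_i\lambda_i^{1/2}} .
$$
Take $(\lambda_i)=(z-1,z+1,z)$ with $z>1$. Using $\lambda_1+\lambda_2=2\lambda_3$, the quotient simplifies to
$$\mathbb E\frac1{z-Z}=\frac1{\sqrt{z(z-1)}}+\frac1{\sqrt{z(z+1)}}-\frac1{\sqrt{z^2-1}} .$$
The three terms are the Stieltjes transforms of the arcsine laws on $[0,1]$, $[-1,0]$ and $[-1,1]$. This proves (3), and $\mathbb EZ^2=\frac38+\frac38-\frac12=\frac14$. ∎

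## 3 Proof of weak chaos in the coupled maps

### 3.1 Close to the instability transition

We first study the uncoupled recurrence
$$x_{j+1}+x_{j-1}=f(x_j),\qquad f(x)=\frac{2K_1x}{1+x^2}+\mu x .$$
In the variables $v=x_j/h$, $p=(x_j-x_{j-1})/h^2$, it is an odd area-preserving map
$$F=\mathrm{id}+h\,(p,\ v-2K_0v^3)+O(h^2).$$
The limiting flow has the separatrix $v_0(t)=K_0^{-1/2}\operatorname{sech}t$, which is analytic for $|\operatorname{Im}t|<\pi/2$.

We use the uniform version of Moser's normal form, due to Fontich and Simó [20] (see also [21]). It applies to real-analytic area-preserving families $\mathrm{id}+hV+O(h^2)$ whose fixed point is a saddle of $V$. It provides real-analytic changes of variables $\Pi$, defined on a complex polydisc independent of $h$ and uniformly bounded together with their inverses, such that
$$\Pi^{-1}F\,\Pi(\xi,\eta)=(\xi e^{h\Lambda(E)},\ \eta e^{-h\Lambda(E)}),\qquad E=\xi\eta.\tag{4}$$
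In our case $\Lambda(0)=1$, and $\Lambda$ is uniformly bounded. We take $\Pi$ with constant Jacobian, and odd, since $F$ is odd. We normalize its linear part by
$$x_j=2a(\xi+\eta),\qquad x_{j-1}=2a(e^{-h}\xi+e^h\eta),\qquad a=\sinh h\,\sqrt{\cosh h/K_1}.$$

Fix a large $T$. Define $\Psi(t,E)=\Pi(e^t,Ee^{-t})$ for $\operatorname{Re}t$ near $-T$, and extend it by
$$\Psi(t+h\Lambda(E),E)=F\Psi(t,E).$$
Since $F$ is a consistent one-step scheme for the flow, $\Psi$ is analytic and uniformly bounded for $|\operatorname{Re}t|\le T+2$, $|\operatorname{Im}t|\le1.3$ and $|E|\le c$. Also $\Psi(t,0)\to(v_0,\dot v_0)$ as $h\to0$.

For $\operatorname{Re}t$ near $T$ the point is back in the range of $\Pi$, and we write
$$\Psi(t,E)=\Pi(E^*e^{t^*},e^{-t^*}).$$
The map $(t,E)\mapsto(t^*,E^*)$ preserves area, and $t^*(t,0)\to t$. Set
$$M(t)=E^*(t,0),\qquad\Theta=\max_{t\in\mathbb R}|M(t)| .$$

By (4), both $M$ and $t^*(t,0)/\Lambda(M(t))-t$ are $h$-periodic. They are analytic and bounded for $|\operatorname{Im}t|\le1.3$. By their Fourier expansions, each differs from a constant by an exponentially small amount for $|\operatorname{Im}t|\le1.2$.

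The real unstable curve crosses $p=0$. The orbit of the crossing point is symmetric in time, hence homoclinic, so $M$ has a real zero. Therefore $\Theta\le Ce^{-c/h}$. It also follows that $t^*(t,0)-t-\tau$ and its derivative are exponentially small, for some constant $\tau=o(1)$. Area preservation then gives $\partial_EE^*(t,0)=1+O(e^{-c/h})$. For real $t$ and exponentially small $E$ we obtain
$$E^*=E+M(t)+O(e^{-c/h}|E|),\qquad t^*=t+\tau+O(e^{-c/h}).\tag{5}$$

Finally, consider the closed curve formed by the unstable and stable arcs from the origin to a homoclinic point. It has the same action $\oint p\,dv$ as its image under $F$. Hence $\int M\,dt^*=0$ over one period, and the mean of $M$ satisfies
$$\overline M=O(\Theta e^{-c/h}).\tag{6}$$

### 3.2 The width of the chaotic layer

**Proposition 1.** *For every fixed $\mu<2$ with $\mu\ne0$, and all small $h$, we have $e^{-C/h}\le\Theta\le e^{-c/h}$.*

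*Proof.* Only the lower bound remains. We show that its failure would produce a rational solution of the recurrence at $h=0$, and that no such solution exists.

Let $X(t)$ be the $x$-component of $\Psi(t,0)$, continued meromorphically by the recurrence. It is real on the real axis and satisfies $X(t+i\pi)=-X(t)$. The stable curve is given by $X(-t)$. Put
$$\Phi(z)=X(i\pi/2+hz),\qquad\Phi^s(z)=X(-i\pi/2-hz)=-\Phi(-z).$$

*Step 1: approximation near the singularity.* The function $\Phi_0(z)=a/(i\sinh hz)$ solves the integrable recurrence with
$$f_0(x)=\frac{2x\cosh h}{1+K_1x^2/\cosh h},$$
and $f-f_0=O(x^5)$. For a large fixed $R$, let
$$\mathcal D=\{|\operatorname{Im}z|<1/h,\ \operatorname{Re}z<2|\operatorname{Im}z|-R\},\qquad\rho(z)=|h/\sinh hz| .$$
The domain $\mathcal D$ is invariant under $z\mapsto z-1$. On it, $\rho\asymp1/|z|$ for $|hz|\le3$, and $\rho\asymp he^{h\operatorname{Re}z}$ otherwise. With $\chi=\Phi_0'$, it follows that
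$$|\chi|\asymp\rho(\rho+h),\qquad\rho(z-l)\le C\rho(z)\ \ (l\ge0),\qquad\sum_{l\ge0}\rho(z-l)^k\le\frac{C_k\,\rho(z)^k}{\rho(z)+h}\ \ (k\ge2).$$

Writing $\Phi=\Phi_0+U$, we must solve
$$U(z+1)+U(z-1)-f_0'(\Phi_0)U=\mathcal R,\qquad\mathcal R=O(\rho^5+\rho|U|^2).$$
Since $\chi$ solves the homogeneous equation, a right inverse of the left side is given by
$$W(z)=\sum_{l\ge0}(\chi\mathcal R)(z-l),\qquad U(z)=\chi(z)\sum_{k\ge1}\frac{W(z-k)}{\chi(z-k)\chi(z-k+1)} .$$
If $|\mathcal R|\le\rho^5$, the estimates above give $|W|\le C\rho^6$ and then $|U|\le C\rho^3$.

On a ball of fixed large radius in the norm $\sup|U|/\rho^3$, the resulting fixed-point map has Lipschitz constant $O(\sup\rho^2)=O(R^{-2})$. It is thus a contraction of the ball for large $R$. The solution behaves like $2ae^t$ as $\operatorname{Re}t\to-\infty$, so it coincides with $\Phi$. Therefore
$$\Phi=\Phi_0+O(|z|^{-3})\ \text{ on }\mathcal D,\qquad\Phi^s=\Phi_0+O(|z|^{-3})\ \text{ on }-\mathcal D.\tag{7}$$

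*Step 2: the distance between the curves.* Fix $R_1\gg R$ and consider the trapezoid
$$Q=\{R_1\le-\operatorname{Im}z\le1/(2h),\ |\operatorname{Re}z|\le|\operatorname{Im}z|\}.$$
Both estimates (7) hold within distance $c|z|$ of each $z\in Q$. By Cauchy's inequalities, $|(\Phi^s)'|\asymp|z|^{-2}$ and $(\Phi^s)''=O(|z|^{-3})$ there. Hence there is an analytic function $\nu(z)=z+O(1/|z|)$ with $\Phi^s(\nu(z))=\Phi(z)$. Define the bounded analytic function
$$d(z)=\Phi(z+1)-\Phi^s(\nu(z)+1).$$

With $\nu_1=\nu(z+1)$, the recurrences for $\Phi$ and $\Phi^s$ give
$$d(z)=\Phi^s(\nu_1)-\Phi^s(\nu(z)+1),\qquad d(z+1)=\Phi^s(\nu_1-1)-\Phi^s(\nu(z)).$$
These are increments of $\Phi^s$ over two segments that differ by a unit translation. Thus $d(z+1)=d(z)(1+O(1/|z|))$. In particular, $|d(z)|\le C_1|d(z-j)|$ for $z\in Q$, where $j$ is an integer nearest to $\operatorname{Re}z$.

The bottom side of $Q$ corresponds to $\operatorname{Im}t=(\pi-1)/2<1.1$. There the three-lines theorem gives $|M|\le C\Theta^c$. For $\operatorname{Re}t$ near $T$, the unstable point is thus within $C\Theta^c$ of the stable point with parameter $t^*=t+o(1)$. We pull both points back by $O(1/h)$ iterates of $F$, whose composition has a bounded Lipschitz constant. For $z$ on the bottom side, this gives $z'=z+o(1/h)$ with
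$$|\Phi(z)-\Phi^s(z')|+|\Phi(z+1)-\Phi^s(z'+1)|\le C\Theta^c .$$
The derivative of $\Phi^s$ is nearly constant near $z$ and has size $h^2$. So $|\nu(z)-z'|\le C\Theta^c/h^2$, and $|d|\le C\Theta^c$ on the bottom side.

Now consider $z^{-A}e^{i\lambda z}d(z)$, where $\lambda>0$ and $A$ is an integer with $(\sqrt2/1.1)^A>2C_1$. At a point $z$ of a slanted side of $Q$, its modulus is at most half its modulus at $z-j$. Its maximum is therefore attained on a horizontal side.

Suppose that $h\log(1/\Theta)\to\infty$ along a sequence $h\to0$, the value $\Theta=0$ being allowed. We can then let $\lambda\to\infty$ while keeping $\Theta^ce^{\lambda/(2h)}\le1$. The maximum principle gives
$$|d(z)|\le C|z|^Ae^{-\lambda(|\operatorname{Im}z|-R_1)}\longrightarrow0\qquad(|\operatorname{Im}z|>R_1).\tag{8}$$

*Step 3: the limit curve.* By (7), a subsequence of $\Phi$ converges to a function
$$\Phi_*(z)=\frac1{i\sqrt{K_0}\,z}+O(|z|^{-3}),\qquad \operatorname{Re}z<2|\operatorname{Im}z|-R .$$
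It satisfies
$$\Phi_*(z+1)+\Phi_*(z-1)=f_*(\Phi_*(z)),\qquad f_*(x)=\frac{\mu x^3+2x}{1+x^2},\tag{9}$$
and this equation extends it meromorphically to $\mathbb C$.

In the coordinate $\omega=1/(i\sqrt{K_0}\,x)$, we have $\omega(\Phi_*(z))=z+O(1/|z|)$. Hence $\Gamma(z)=(\Phi_*(z),\Phi_*(z+1))$ traces a graph over the sector $|\arg(-\omega)|<2\pi/3$, for large $|\omega|$. The limit of the stable curve is a graph over the opposite sector.

By (8), the two graphs agree on the lower overlap of the sectors. By the symmetry $\Phi(\bar z)=-\overline{\Phi(z)}$, they agree on the upper overlap too. Together they define a bounded analytic function $G(x)$ on a punctured disc, which extends analytically to $x=0$.

Let $\mathcal C$ be the Riemann surface of the full analytic continuation of $G$, with poles and algebraic branch points included. Then $\Gamma$ lifts to a holomorphic map $\iota:\mathbb C\to\mathcal C$.

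This map is injective. Otherwise, since it is open, there would be uncountably many pairs $z\ne z'$ with $\Gamma(z)=\Gamma(z')$. Choose a pair whose integer translates avoid the poles of $\Phi_*$. Running (9) backwards gives $\Phi_*(z-k)=\Phi_*(z'-k)$ for all $k\ge0$. The asymptotics then force $z-z'=O(1/k)$, which is a contradiction.

The point of $\mathcal C$ given by the germ of $G$ at $0$ is $\lim_{k\to\infty}\iota(-k)$. It is not in the image of $\iota$, because $\iota$ is an open embedding. Lift $\iota$ to the universal cover of $\mathcal C$. The cover cannot be the disc, by Liouville's theorem. It cannot be the plane, because an injective entire function is onto. So $\mathcal C$ is the sphere and $\iota$ is a Möbius map.

It follows that $\Phi_*$ is rational, of some degree $D\ge1$. The left side of (9) has degree at most $2D$. The right side has degree $3D$, since $\mu\ne0,2$. This contradiction proves the proposition. ∎

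### 3.3 The separatrix map and its random phases

Define the $1$-periodic function
$$m(\phi)=\big(M(h\phi)-\overline M\big)/\Theta .$$
Proposition 1 gives $\Theta^{-h}\le C$. By the three-lines theorem, $m$ is therefore uniformly bounded for $|\operatorname{Im}\phi|\le1$. It has mean zero, and $\max_{\mathbb R}|m|\to1$ by (6). For small $h$, these functions thus lie in a compact family of nonconstant analytic functions. This has two consequences.

First, $m$ is uniformly Lipschitz and its range contains a fixed interval $[-c,c]$. So for uniform $\psi$, the law of $m(\psi)$ satisfies the hypotheses of Lemma 1.

Second, there is a fixed $k_0\ge2$ with $\max_{2\le k\le k_0}|m^{(k)}(\phi)|\ge c$ for all $\phi$. Recall van der Corput's sublevel estimate [22]: if $|g^{(k)}|\ge c$ on an interval, then $\{|g|<r\}$ has measure $O(r^{1/k})$ there. With $\kappa=1/k_0$, we obtain, uniformly in $u\in\mathbb R$ and $0<r<1$,
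$$\operatorname{Leb}\{|m'|<r\}+\operatorname{Leb}\{|u+m|<r\}\le Cr^\kappa.\tag{10}$$
We fix $\gamma=\kappa/6$.

The separatrix map is
$$u_{k+1}=u_k+m(\phi_k),\qquad\phi_{k+1}=\phi_k+\alpha+h^{-1}\log|u_{k+1}|\pmod 1,\tag{11}$$
where $\alpha=(\tau+\log\Theta)/h$.

**Lemma 2.** *Let $u_0=0$, let $\phi_0$ have density $1+O(h)$, and let $n\le h^{-\kappa/5}$. The orbit of (11) can be coupled with independent uniform phases $\psi_j$ so that, with probability $1-O(h^{\kappa/20})$,*
$$|u_k|\ge h^{1/4}\quad\text{and}\quad\operatorname{sgn}u_k=\operatorname{sgn}\sum_{j<k}m(\psi_j)\qquad(1\le k\le n).$$

*Proof.* Note that $|u_k|\le Ch^{-1/8}$ throughout. Divide $[0,1)$ into $J=\lceil h^{-1/2}\rceil$ equal arcs. Call a *full curve* a $C^1$ graph $u=\ell(\phi)$ over $[0,1)$ with $|\ell'|\le h^{3/4}$, carrying a measure that is uniform in $\phi$. After discarding mass $O(h)$, the initial law is a full curve.

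Given a full curve, put $V=\ell+m$. Discard every arc on which $|m'|$ or $|V|$ falls below $h^{1/4}$. These arcs lie in
$$\{|m'|<2h^{1/4}\}\cup\{|\ell(0)+m|<2h^{1/4}\}.$$
By (10), they carry a fraction $O(h^{\kappa/4})$ of the mass.

On each remaining arc, $V$ and $V'$ oscillate by $O(h^{1/2})$. The derivative of the new phase is $1+V'/(hV)$. It is therefore constant on the arc up to a factor $1+O(h^{1/4})$, and its modulus is at least $ch^{-5/8}$. The image of the arc winds at least $ch^{-1/8}$ times around the circle, with slope $O(h|V|)=O(h^{7/8})$.

Discard the two incomplete turns, which carry a fraction $O(h^{1/8})$ of the mass. On each complete turn, discard a fraction $O(h^{1/4})$ to make the density constant. What remains is a union of full curves.

After $n$ steps, the discarded mass is $O(nh^{\kappa/4})=O(h^{\kappa/20})$. Each full curve has a definite history of visited arcs, and divides its mass equally among the $J$ arcs. By induction, each sequence of $n$ arcs has retained mass at most $J^{-n}$. We can therefore couple the orbit with independent uniform $\psi_j$ so that, on the retained part, $\psi_j$ and $\phi_j$ always lie in the same arc. There
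$$\Big|u_k-\sum_{j<k}m(\psi_j)\Big|\le Cn/J<h^{1/4}\le|u_k| ,$$
and the signs agree. ∎

### 3.4 From loops to sums

We now allow a forcing term, which will represent the coupling:
$$x_{j+1}+x_{j-1}=f(x_j)+g_jx_j,\qquad|g_j|\le\bar g=e^{-2b'/h},\quad b'>b_0\text{ fixed}.\tag{12}$$
The $g_j$ may depend in any measurable way on the initial data. Both $\bar g/\Theta$ and $\delta^2/\Theta$ are exponentially small. Put $n=\lfloor Nh/\log(1/\Theta)\rfloor$, so that $n\asymp Nh^2\to\infty$.

**Proposition 2.** *Assume (2) and (12), with $(x_0,x_1)$ uniform in $(0,\delta)^2$.*

*(i) For every initial condition, $\max_{j\le N}|x_j|\le Ch$ and $\sum_{j\le N}|x_j|\le Cn$. If (12) holds only up to an earlier time, these bounds hold up to that time.*

*(ii) There is a function $Z_h$ of $(x_0,x_1)$ alone, converging in law to $Z$, such that $S(N)/n-\pi K_0^{-1/2}Z_h\to0$ in probability.*

*Proof.* We follow the orbit in the coordinates $(\xi,\eta)$ until $|\xi|\ge e^{-T}$, and call this stretch a *passage*. At its end, loop number $k$ begins, and we record
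$$\tilde\varsigma_k=\operatorname{sgn}\xi,\qquad\tilde u_k=\xi\eta/\Theta,\qquad\tilde\phi_k=h^{-1}\log|\xi|\bmod1 .$$
We then use the chart $\tilde\varsigma_k\Psi$ until $t\ge T$, and return to $(\xi,\eta)$ by (5). In either chart, the forcing displaces the coordinates by $O(\bar g/h)$ per step.

(i) Initially $|E|\le C\delta^2/h^4\ll\Theta$. While $|E|\le h^{-3}\Theta$, each loop changes $E$ by at most $2\Theta$, and the total effect of the forcing is $o(\Theta)$. There are at most $N\ll h^{-3}$ loops, so this bound on $E$ persists. Hence the orbit stays in the charts and $|x_j|\le Ch$.

Every passage begins with $|\xi|$ exponentially small, so it lasts at least $c/h^2$ steps. There are therefore at most $Cn$ loops. During a passage, up to exponentially small errors, $|\eta|$ contracts forwards and $|\xi|$ contracts backwards, by a factor at most $e^{-h/2}$ per step. Since $|x|\le Ch(|\xi|+|\eta|)$, each passage adds at most $C$ to $\sum|x_j|$. So does each loop, which has $O(1/h)$ steps.

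(ii) *The first passage.* Put $\zeta=(x_1-e^{-h}x_0)/\delta$, and discard the event $|\zeta|<h$, which has probability $O(h)$. The initial value of $\xi$ is
$$\frac{\delta\zeta}{2a(1-e^{-2h})},$$
up to an exponentially small relative error, and $|\eta|\le C|\xi|/h$. This last inequality persists, because the forcing displaces the point by only $O(\bar gh^{-1}(|\xi|+|\eta|))$. The first passage thus lasts $O(h^{-2})$ steps and gives $\tilde\varsigma_0=\operatorname{sgn}\zeta$. Up to exponentially small errors, it also gives $\tilde u_0=0$ and $\tilde\phi_0=\phi_0$, where
$$\phi_0=h^{-1}\log|\zeta|+\text{const}\pmod 1 .$$

The density of $\zeta$ is trapezoidal. Conditionally on either sign of $\zeta$, the density of $\log|\zeta|$ therefore has uniformly bounded variation. The conditional density of $\phi_0$ is a Riemann sum of mesh $h$ for its integral, and so equals $1+O(h)$.

Let $(u_k,\phi_k)$ be the orbit of (11) starting at $(0,\phi_0)$, and define
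$$\varsigma_k=\operatorname{sgn}\zeta\prod_{j=1}^k\operatorname{sgn}u_j,\qquad Z_h=\frac1n\sum_{k<n}\varsigma_k .$$
Apply Lemmas 2 and 1 conditionally on $\operatorname{sgn}\zeta$. Since $Z$ is symmetric, $Z_h\to Z$ in law. Moreover, with probability tending to one, $|u_k|\ge h^{1/4}$ for $1\le k\le2n$. We work on this event.

*Later passages.* By (5), (6) and the bound $|M'|\le C\Theta/h$,
$$\tilde u_{k+1}=\tilde u_k+m(\tilde\phi_k)+O(e^{-c/h}).$$
After loop $k$, the orbit is at $(\xi,\eta)=\tilde\varsigma_k(E^*e^{t^*},e^{-t^*})$.

Suppose $|\tilde u_{k+1}|\ge h^{1/4}/2$. During the ensuing passage $|\xi|\ge c|E|\ge h\Theta$, so each step increases $\log|\xi|$ by $h$ up to an exponentially small error. It follows that
$$\tilde\varsigma_{k+1}=\tilde\varsigma_k\operatorname{sgn}\tilde u_{k+1},\qquad\tilde\phi_{k+1}=\tilde\phi_k+\alpha+h^{-1}\log|\tilde u_{k+1}|+O(e^{-c/h}).$$
The loop and the passage together take
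$$h^{-1}\log\frac1{\Theta|\tilde u_{k+1}|}+O(1/h)=(1+o(1))\,h^{-1}\log(1/\Theta)$$
steps.

Near the orbit $(u_k,\phi_k)$, the map (11) has Lipschitz constant at most $h^{-2}$. By induction, the two sequences differ by at most $Ch^{-4n}e^{-c/h}$ for $k\le2n$. This is still exponentially small, because $n\log(1/h)=o(1/h)$. Hence $\tilde\varsigma_k=\varsigma_k$ for $k\le2n$, and $n+o(n)$ loops are completed by time $N$.

*The contribution of a loop.* Fix $T'>T$. Around loop $k$, the steps with $|t|\le T'$ form a Riemann sum tending to $\varsigma_k\int_{-T'}^{T'}v_0\,dt$, uniformly in $k$. By the geometric bounds in (i), the remaining steps contribute $O(e^{-T'})+o(1)$ per loop. Since $\int_{\mathbb R}v_0\,dt=\pi K_0^{-1/2}$, we conclude that
$$S(N)=\pi K_0^{-1/2}\sum_{k<n}\varsigma_k+o(n).\qquad∎$$

### 3.5 HE cases

*Proof of Theorem 1.* The first equation of (1) is (12) with $g_j=-\epsilon y_j^2$. Choose $b_0<b'<b''<b$. We claim that $|y_j|\le e^{-b''/h}$ for all $j\le N$ and all initial conditions.

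Suppose this holds for $j<k$. Then (12) holds up to that time, and Proposition 2(i) gives $\sum_{j<k}x_j^2\le CNh^3$. Write the second equation of (1) as
$$y_{j+1}+y_{j-1}=(2c_2+r_j)y_j,\qquad c_2=K_2+\mu/2,\qquad r_j=-\epsilon x_j^2-\frac{2K_2y_j^2}{1+y_j^2}.$$
Thus $\sum_{j<k}|r_j|\le CNh^3$. In terms of the Chebyshev polynomials $U_l$ of the second kind,
$$y_k=U_{k-1}(c_2)y_1-U_{k-2}(c_2)y_0+\sum_{j=1}^{k-1}U_{k-j-1}(c_2)\,r_jy_j .$$

Put $\lambda=h^{3/2}$. Since $|c_2|\le\cosh\lambda$, we have $|U_{l-1}(c_2)|\le le^{\lambda l}\le\lambda^{-1}e^{2\lambda l}$. Gronwall's inequality, applied to $e^{-2\lambda j}|y_j|$, yields
$$|y_k|\le\frac{2\delta}\lambda\exp\Big(2\lambda N+\frac{CNh^3}{\lambda}\Big)=\delta\,e^{o(1/h)} .$$
This closes the induction. With several transverse maps the same induction applies to all of them at once, because their mutual couplings add only exponentially small terms to $r_j$.

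Proposition 2 now shows that $S(N)/n$ is uniformly bounded and converges in law to $\pi K_0^{-1/2}Z$. All its moments therefore converge. Since $\mathbb EZ=0$ and $\mathbb EZ^2=1/4$, we obtain $\sigma_N\sim\pi n/(2\sqrt{K_0})$ and $s(N)\to2Z$ in law and with all moments. ∎

### 3.6 HH cases

*Proof of Theorem 2.* As long as $|x_j|,|y_j|\le1$, both equations of (1) have the form (12), with forcing at most $\delta^2$. For the second equation, $h$ is replaced by $h_2$ and $b$ by $bh_2/h\ge b$. Proposition 2(i) gives $|x_j|,|y_j|\le Ch$, so the forcing bound persists up to time $N$.

By Proposition 2(ii), the two normalized sums are asymptotic in probability to a function of $(x_0,x_1)$ and a function of $(y_0,y_1)$, respectively. These pairs are independent. The means and variances converge as in Section 3.5. ∎

## 4 Conclusions

Near the instability transition, the sums studied in [3] have an exact non-Gaussian limit. Their standard deviation grows like $N$ rather than $\sqrt N$. The limiting density has inverse-square-root peaks at $0$ and at $\pm2$. The central peak comes from orbits that spend nearly all their time outside the figure-eight, and the outer peaks come from orbits that stay in one lobe.

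The law does not depend on $\mu$, $\epsilon$, $K_2$ or the dimension. In the HE case the proof explains why the coupling is irrelevant: the transverse oscillation stays too small to compete with the splitting of the separatrices.

Since (3) is not a $q$-Gaussian, weak chaos in these maps does not in general imply $q$-Gaussian statistics. A separate restriction holds for all parameter values. By Fatou's lemma, any limit of $s(N)$ has variance at most one. Fitted values $q\ge5/3$, for which the variance is infinite, can therefore describe only part of a distribution and never its limit.

Our theorems are asymptotic in $h$, and we have not computed $b_0$ or $\gamma$. They do not determine the statistics at a fixed value such as $K_1=1.6$, where the fits of [3] may remain useful approximations. Nor do they cover times beyond $h^{-2-\gamma}$, or two comparably unstable maps with a coupling of fixed size. In the last case the two energies are expected to drive each other, and the limit law remains open.
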